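\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eu}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{Rational normal curves secant to linear spaces of equal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when $l$ generic $i$-dimensional linear spaces in $\PP^n$ are all $(i+1)$-secant to one rational normal curve. A count of parameters gives the necessary condition $l(i+1)(n-1-i)\le(n+3)(n-1)$. We prove that, for every $n$ outside a set of density zero, this condition is sufficient for all $i$ and $l$. For arbitrary $n$ we prove sufficiency under each of three numerical hypotheses, the only exception being five lines in $\PP^4$. The proofs degenerate the curve and use generic representations of the subspace quiver.
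\end{abstract}

\maketitle

\section{Introduction}

The model for all the results below is a classical theorem.

\begin{thm}[Veronese]
Exactly one rational normal curve of $\PP^n$ contains $n+3$ given generic points.
\end{thm}

Carlini and Catalisano \cite{CC2} proposed to replace the points with linear spaces. They call a configuration of linear spaces \emph{feasible} if some rational normal curve meets each of its $i$-dimensional members in a scheme of degree $i+1$, and they ask:
\begin{quote}{\it which generic configurations of linear spaces in $\PP^n$ are feasible?}\end{quote}

They answer the question for $n+3$ points and codimension two spaces, at least one of them a point \cite{CC1}. They also answer it for points together with independent spaces spanning a hyperplane \cite[Theorem 4.8]{CC2}. Recently Cela and Lian \cite{CL} treated points together with a single linear space, for rational curves of any degree. All these configurations contain points.

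We study \emph{homogeneous} configurations, which consist of $l$ spaces of the same dimension $i$. Put $d=i+1$. Rational normal curves depend on $(n+3)(n-1)$ parameters and each space imposes $d(n-d)$ conditions. Hence feasibility requires \cite[Proposition 4.1]{CC2}
\[
e:=(n+3)(n-1)-ld(n-d)\ \ge\ 0 .
\]
The general sufficient condition given in \cite{CC2} is $ld\le n+3$. The two bounds leave at most one value of $l$ undecided when $n>i^2+5i+1$ \cite[Proposition 5.1]{CC2}, but they are far apart for large $i$. For lines, \cite[Proposition 5.2]{CC2} shows that five lines in $\PP^4$ are not feasible, although $e=1$. It leaves open five lines in $\PP^5$ and six lines in $\PP^7$. Our main result is the following.

\begin{thm}\label{main}
There is an absolute constant $C$ with the following property. Let $0\le i\le n-2$ and $l\geq1$, and put $m=\min\{n,\ ld-n-2\}$. Assume that $e\ge0$ and that at least one of these conditions holds:
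\begin{itemize}
\item[i)] $\gcd(m,d)>1$;
\item[ii)] $l\le4$, or $m\le d+l-4$;
\item[iii)] $m>0$ and $e\ge C\sqrt m$.
\end{itemize}
Then $l$ generic $i$-dimensional spaces in $\PP^n$ are feasible, unless $(n,i,l)=(4,1,5)$.
\end{thm}

For most $n$ these conditions leave out no case at all.

\begin{cor}\label{density}
For all but at most $N^{3/4+o(1)}$ of the integers $n\le N$, the following holds for every $0\le i\le n-2$ and every $l$: a configuration of $l$ generic $i$-dimensional spaces in $\PP^n$ is feasible if and only if
\[
l(i+1)(n-1-i)\le(n+3)(n-1).
\]
\end{cor}

Theorem \ref{main} also decides the cases left open in \cite[Propositions 5.1 and 5.2]{CC2}, and it gives infinite families with $e=0$. We expect five lines in $\PP^4$ to be the only homogeneous exception to the parameter count. We do not prove this; see Remark \ref{open}.

Section \ref{defs} fixes the notation. In Section \ref{methods} we express feasibility as the vanishing of an Ext group and prove this vanishing by two degenerations. Section \ref{apps} contains the proofs of the statements above and some examples.

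\section{Definitions}\label{defs}

The ground field is $\CC$. We write $R_a$ for the polynomials in $x$ of degree at most $a$, also viewed as binary forms of degree $a$.

A \emph{representation} $A$ (of the $l$-subspace quiver) consists of a vector space $A_0$, the \emph{centre}, vector spaces $A_1,\dots,A_l$, the \emph{leaves}, and linear maps $A_k\to A_0$. The representations with dimension vector $\alpha=(\alpha_0;\alpha_1,\dots,\alpha_l)$ form an affine space $\Rep(\alpha)$. The spaces $\Hom(A,B)$ and $\Ext(A,B)$ are the kernel and the cokernel of the natural map
\[
\textstyle\bigoplus_{k=0}^l\Hom(A_k,B_k)\longrightarrow\bigoplus_{k=1}^l\Hom(A_k,B_0).
\]
So the vanishing of $\Ext$ is an open condition, and $\dim\Hom-\dim\Ext$ equals
\[
\textstyle\eu\alpha\beta=\alpha_0\beta_0-\sum_{k\ge1}\alpha_k(\beta_0-\beta_k).
\]
We call $A$ \emph{rigid} if $\Ext(A,A)=0$; its isomorphism class is then open in $\Rep(\alpha)$. Put $\eps=(1;0,\dots,0)$ and
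\[
q(\alpha)=\eu\alpha\alpha,\qquad r(\alpha)=\alpha_0,\qquad
t(\alpha)=1-\frac{\alpha_1+\dots+\alpha_l}{l\alpha_0}\quad(\alpha_0>0).
\]
We apply these symbols to representations through their dimension vectors.

A vector is \emph{homogeneous} if $\alpha_1=\dots=\alpha_l$, and \emph{balanced} if these entries differ by at most one. If $\alpha$ is balanced and $t(\alpha)\ge0$, the leaves of a generic representation inject into its centre. When $\alpha_0,\beta_0>0$ we have
\begin{equation}\label{euler}
\eu\alpha\beta=\alpha_0\beta_0\bigl(1-l(1-t(\alpha))\,t(\beta)\bigr)
+\frac1l\sum_{1\le k<k'}(\alpha_k-\alpha_{k'})(\beta_k-\beta_{k'}).
\end{equation}
The last sum is zero if $\alpha$ or $\beta$ is homogeneous. It is non-negative if $\alpha-\beta$ is balanced, and non-positive if $\alpha+\beta$ is balanced.

Given effective divisors $D=(D_1,\dots,D_l)$ on $\PP^1$, let $E_r(D)$ be the representation with centre $R_{r-1}^*$ and leaves $H^0(\mathcal O_{D_k}(r-1))^*$. It records the spans of the $D_k$ on the rational normal curve of $\PP^{r-1}$. Let $v_\infty\in R_{r-1}^*$ be the coefficient of $x^{r-1}$. We call $D$ \emph{reduced} if the $D_k$ are disjoint subsets of $\CC\setminus\{0\}$, and we then write $D$ also for their union. A representation $A$ with a marked vector $v\in A_0$ is \emph{secant} if $(A,v)\simeq(E_r(D),v_\infty)$ for a reduced $D$ with $|D|\ge r$.

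Let $D$ be reduced, with $|D|=s$, and put $f=\prod_{p\in D}(x-p)$. Write $\Lambda=\CC^D=\bigoplus\CC^{D_k}$, and let $K_b\subset\Lambda$ be the image of $R_{b-1}$, for $0\le b\le s$. By the residue theorem, $K_b$ and $K_{s-b}$ are orthogonal complements for the pairing $\sum u(p)u'(p)/f'(p)$. Therefore, with the obvious leaves,
\begin{equation}\label{goppa}
K_b^*=E_b(D),\qquad \Lambda/K_b\simeq E_{s-b}(D).
\end{equation}
The second isomorphism sends the class of $x^b$ to $v_\infty$.

\section{Methods for feasibility}\label{methods}

\subsection{An infinitesimal criterion}
In this subsection and the next the spaces may have different dimensions $d_1-1,\dots,d_l-1$, where $1\le d_k<n$. Put $s=\sum d_k$ and $n'=s-n-2$.

\begin{prop}\label{criterion}
The generic configuration is feasible if and only if, for some reduced $D$, no non-zero polynomial $F(x,y)$ with $\deg_xF<n$ and $\deg_yF<n'$ vanishes on $\bigcup_kD_k\times D_k$. If $n'\ge0$, this is equivalent to
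\[
\Ext(E_{n+2}(D),E_n(D))=0
\]
for some divisors $D_k$ of degree $d_k$, reduced or not.
\end{prop}

\begin{proof}
Let $V(D)$ be the $(n+1)\times s$ matrix with columns $(1,p,\dots,p^n)^T$, $p\in D$. Feasibility means that the matrices $MV(D)M'$, with $M\in GL_{n+1}$, $M'\in\prod GL_{d_k}$ and $D$ reduced, are dense. By generic smoothness and equivariance, this happens if and only if the differential of this parametrization is surjective at some point $(1,D,1)$.

A covector is a family $(b_p)_{p\in D}$ of elements of $R_n$. It annihilates the variations of $M$ if and only if $\sum_pp^jb_p=0$ for $0\le j\le n$. This says that $b_p(x)=B(x,p)/f'(p)$ with $\deg_xB\le n$ and $\deg_yB\le n'$. The covector annihilates the variations of $M'$ and $D$ if and only if $B$ vanishes on every $D_k\times D_k$ and $\partial_xB(p,p)=0$ for all $p\in D$. Since $\deg B(x,x)\le s-2$, these conditions mean that $B=(x-y)F$ with $F$ as in the statement.

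By \eqref{goppa}, the Ext group is the cokernel of
\begin{equation}\label{coker}
\textstyle\bigoplus_k\End(\CC^{D_k})\longrightarrow\Hom(K_{n'},\Lambda/K_{n'+2}),
\end{equation}
and the dual of this cokernel is the space of such $F$. Non-reduced divisors may be used, by semicontinuity.
\end{proof}

The condition on $F$ is symmetric in $n$ and $n'$. This is a form of Goppa's theorem on the Gale transform of points of a rational normal curve, see \cite{EP}.

\begin{cor}\label{gale}
Suppose that all $d_k=d$. If $m\le d$, the generic configuration is feasible. If $m>d$, replacing $n$ with $n'$ changes neither feasibility nor $e$.
\end{cor}

\begin{proof}
If $\deg_yF<d$, then $F(p,y)=0$ for each of the $s$ points $p\in D$, so $F=0$. For the second claim, note that $e=ld^2-nn'-3$.
\end{proof}

We need one boundary case, which for $n=3$ goes back to Wakeford (see \cite[Section 3]{CC1}).

\begin{lem}\label{codimtwo}
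Up to $n+3$ generic spaces of codimension two in $\PP^n$ are feasible.
\end{lem}

\begin{proof}
Take $l=n+3$ and $D_k=(n-1)p_k$ with distinct $p_k$. Then $\eu{E_{n+2}(D)}{E_n(D)}=3$. A homomorphism between these representations is dual to a map $\psi:R_{n-1}\to R_{n+1}$ such that $P(x,p)=\psi((x-p)^{n-1})$ is divisible by $(x-p)^{n-1}$ whenever $p=p_k$.

View $P$ as a form of bidegree $(n+1,n-1)$. Its partial derivatives of order $n-2$ in the first pair of variables restrict to forms of degree $n+2$ on the diagonal. These have $n+3$ zeros, so they vanish. Hence $P=(x-p)^{n-1}u(x)$ with $u\in R_2$. So $\dim\Hom=3$ and $\Ext=0$.
\end{proof}

\subsection{Degenerations}
We let the points of $D$ collide in $g$ clusters. The limits correspond to nodal curves of minimal degree, as in \cite{Gi}, but we only need the following explicit description.

\begin{lem}\label{degen}
Let $g\ge2$ and let $z_1,\dots,z_g\in\CC$ be distinct. Let $(X_j,v_j)$, $1\le j\le g$, be secant representations whose $k$-th leaves have total dimension $d_k$. Define $X$ and $Y$ in one of two ways:
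\begin{itemize}
\item[(A)] if $\sum r(X_j)=n+2$, put $X=\bigoplus X_j$ and $Y=X/\langle\sum v_j,\ \sum z_jv_j\rangle$;
\item[(B)] if $\sum(r(X_j)-1)=n$, put $Y=\bigoplus X_j/\langle v_j\rangle$ and
\[
\textstyle X=\bigl(\bigoplus X_j\bigr)\big/\bigl\{\sum c_jv_j:\ \sum c_j=\sum z_jc_j=0\bigr\}.
\]
\end{itemize}
If $\Ext(X,Y)=0$, then the generic configuration is feasible.
\end{lem}

\begin{proof}
Write $X_j=E_{r_j}(D^j)$. Put $\kappa_j=|D^j|-r_j$ in case (A) and $\kappa_j=r_j-1$ in case (B). Then $b=\sum\kappa_j$ equals $n'$ in case (A) and $n$ in case (B). For small $\lambda\ne0$ let $D(\lambda)=\bigcup_j(z_j+\lambda D^j)$, and identify $\CC^{D(\lambda)}$ with $\Lambda=\bigoplus\CC^{D^j}$.

After dividing by $\prod(x-z_j)^{\kappa_j}$, which only rescales the coordinates, $K_b$ has the basis
\[
\bigl(\lambda/(x-z_j)\bigr)^a,\qquad 1\le j\le g,\quad1\le a\le\kappa_j.
\]
Adding $1$ and $x$ gives a basis of $K_{b+2}$. Let $K^j=\langle p^{-1},\dots,p^{-\kappa_j}\rangle\subset\CC^{D^j}$, and let $u_j$ be the constant function $1$ on $D^j$. As $\lambda\to0$ the basis vectors stay independent, because $\kappa_j<|D^j|$. The limits of the two spaces are
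\[
\textstyle K=\bigoplus K^j,\qquad K'=K+\langle\sum u_j,\ \sum z_ju_j\rangle .
\]

In case (A), \eqref{goppa} gives $(\CC^{D^j}/K^j,u_j)\simeq(X_j,v_j)$, so $(X,Y)\simeq(\Lambda/K,\Lambda/K')$. In case (B), $X_j\simeq(K^j+\CC u_j)^*$, where $v_j$ vanishes on $K^j$ and $v_j(u_j)=1$; so $(X,Y)\simeq(K'^*,K^*)$. In both cases $(X,Y)$ is a limit of pairs $(E_{n+2}(D(\lambda)),E_n(D(\lambda)))$, and Proposition \ref{criterion} applies.
\end{proof}

\subsection{Generic representations}
The following dimension counts are due to Schofield \cite{Sch}.

\begin{lem}\label{counts}
\begin{itemize}
\item[a)] The subrepresentations of dimension $\gamma$ of a generic $B\in\Rep(\beta)$ form a variety which is empty or has dimension $\eu\gamma{\beta-\gamma}$.
\item[b)] For fixed $J$, the pairs $(A,\varphi)$ with $A\in\Rep(\alpha)$ and $\varphi:A\to J$ surjective form a variety of dimension at most $\dim\Rep(\alpha)+\eu\alpha J$. Prescribing the image of a fixed non-zero vector of $A_0$ lowers this bound by $r(J)$.
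\item[c)] For generic $(A,B)\in\Rep(\alpha)\times\Rep(\beta)$, the homomorphisms whose image has dimension $\gamma$ form a set of dimension at most $\eu\alpha\beta-\eu{\alpha-\gamma}{\beta-\gamma}$.
\end{itemize}
\end{lem}

\begin{proof}
Preserving given subspaces of dimensions $\gamma_k$ imposes $\sum_{k\ge1}\gamma_k(\beta_0-\gamma_0)$ independent linear conditions on $B$. This gives a). Commuting with given surjective linear maps imposes $r(J)\sum_{k\ge1}\alpha_k$ independent affine conditions on $A$. This gives b). Adding the two counts gives c).
\end{proof}

From now on $l\ge4$, and $\theta$ is the smaller root of $l\theta(1-\theta)=1$. Thus $1/l<\theta\le2/l$. The number $\theta$ is $1/2$ for $l=4$ and is irrational for $l\ge5$.

\begin{lem}\label{slopes}
Let $\alpha$ be balanced with $t(\alpha)\ge0$. Let $A\in\Rep(\alpha)$ be generic, $J\subset A$ a subrepresentation and $Q=A/J$.
\begin{itemize}
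\item[a)] If $t(\alpha)\le1-\theta$ and $r(Q)>0$, then $t(Q)\le\max\{t(\alpha),\theta\}$.
\item[b)] If $t(\alpha)\ge\theta$ and $J\ne0$, then $t(J)\ge\min\{t(\alpha),1-\theta\}$.
\item[c)] If $\theta<t(\alpha)<1-\theta$, then $\End(A)=\CC$.
\end{itemize}
\end{lem}

\begin{proof}
If $r(J)=0$ then $J=0$, and if $r(Q)=0$ then $t(J)\ge t(\alpha)$. Otherwise $t(\alpha)$ is a weighted mean of $t(J)$ and $t(Q)$. Since $\eu JQ\ge0$ by Lemma \ref{counts} a), formula \eqref{euler} gives
\begin{equation}\label{gap}
l(1-t(J))\,t(Q)\le1 .
\end{equation}
So no $u\in[\theta,1-\theta]$ satisfies $t(J)<u<t(Q)$. This proves a) and b).

For c), let $J$ be the kernel of a non-zero, non-invertible endomorphism. Then $Q$ is also a subrepresentation, so $t(Q)=t(\alpha)=t(J)$ by a) and b). This contradicts \eqref{gap}.
\end{proof}

\begin{lem}\label{maxrank}
Let $l\ge5$. Let $\alpha$ be balanced with $t(\alpha)>\theta$, let $\beta$ be homogeneous with $0\le t(\beta)\le1/2$, and assume $\eu\alpha\beta>0$. Then $\Ext(A,B)=0$ for generic $(A,B)\in\Rep(\alpha)\times\Rep(\beta)$. If moreover $r(\alpha)<r(\beta)$, a generic homomorphism $A\to B$ is injective.
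\end{lem}

\begin{proof}
Let $K$ and $Q$ be the kernel and cokernel of a generic homomorphism. By Lemma \ref{counts} c), $\dim\Ext(A,B)\le-\eu KQ$.

Suppose that $r(K),r(Q)>0$. Then $t(K)\ge\min\{t(\alpha),1-\theta\}$ and $t(Q)\le\max\{t(\beta),\theta\}$. For each of the four possible pairs of bounds, the hypotheses give $l(1-t(K))\,t(Q)<1$. Since $\dim K-\dim Q=\alpha-\beta$ is balanced, \eqref{euler} gives $\eu KQ>0$, a contradiction.

So $K=0$ or $r(Q)=0$, and in both cases $\eu KQ\ge0$. The second case is impossible if $r(\alpha)<r(\beta)$.
\end{proof}

The next lemma builds curves from pencils of homomorphisms, in the manner of Steiner's construction.

\begin{lem}\label{pencil}
Let $\beta$ be a vector with $\rho=r(\beta)\ge1$. Assume that either $\beta$ is balanced and $0\le t(\beta)\le\theta$, or $\beta$ is homogeneous, $\theta<t(\beta)\le1/2$ and $\rho+q(\beta)\ge2$. Then a generic $(A,v)$ with $A\in\Rep(\beta+\eps)$ is secant, and $\Ext(A,A/\langle v\rangle)=0$.
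\end{lem}

\begin{proof}
Let $Q\neq0$ be a quotient of a generic $B\in\Rep(\beta)$, and put $r=r(Q)$. Then $\eu{\dim Q+\eps}Q=r+q(Q)$. This is positive if $r=0$. We claim that it is at least $2$ if $r>0$.

If $r=1$, then $q(Q)=1+\sum_{k\ge1}\dim Q_k(\dim Q_k-1)\ge1$. Let $r\ge2$. In the first case $t(Q)\le\theta$, so $q(Q)\ge0$. In the second case $t(Q)\le t(\beta)\le1/2$, so \eqref{euler} gives
\begin{equation}\label{qbound}
q(Q)\ge(r/\rho)^2q(\beta);
\end{equation}
this also holds for $r=0,1$. The concave function $r+(r/\rho)^2q(\beta)$ exceeds $1$ at $r=\rho$. It also exceeds $1$ at $r=2$, because $-4q(\beta)\le4\rho-8<\rho^2$. The claim follows.

Now apply Lemma \ref{counts} c) to a generic pair $(A,B)$. It shows that $\Ext(A,B)=0$, that a generic homomorphism is surjective, and that those which are not surjective on the centre have codimension at least two. So every non-zero member of a generic pencil in $\Hom(A,B)$ is surjective on the centre. By Kronecker's classification of pencils we may identify $A_0=R_\rho^*$ and $B_0=R_{\rho-1}^*$ so that the pencil is dual to multiplication by $R_1$. The kernel of a member is then the evaluation at a point, which we may take to be $\infty$.

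Suppose $\beta_k<\rho$. The annihilator $U\subset R_{\rho-1}$ of $B_k$ is non-zero, and $R_1U$ lies in the annihilator $A_k^\perp$, which has dimension $\dim U+1$. A space of binary forms with $\dim R_1U=\dim U+1$ consists of all the multiples of one form. Hence $A_k^\perp=f_kR_{\rho-\beta_k}$ for some $f_k\in R_{\beta_k}$. If $\beta_k=\rho$ this is trivially true.

Thus $(A,\ker\varphi)\simeq(E_{\rho+1}(D),\CC v_\infty)$ for a generic surjection $\varphi:A\to B$. Such surjections correspond to generic pairs $(A,v)$. Reduced divisors are dense, and $\deg D\ge2\rho\geq\rho+1$, so a generic pair is secant.
\end{proof}

\begin{lem}\label{rigid}
Let $\beta$ be homogeneous with $t(\beta)<\theta$. A generic $Z\in\Rep(\beta)$ is rigid and has the form $I_0^{\,a}\oplus(I_1\oplus\dots\oplus I_l)^b$, where the summands are indecomposable with $q=1$. The vector $\dim I_0$ is homogeneous. For $k\ge1$, $\dim I_k$ is obtained from a fixed homogeneous vector by adding a fixed number $\pm1$ to its $k$-th entry.
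\end{lem}

\begin{proof}
Write $\beta=(r;r-w,\dots,r-w)$. Let $I_0$ have all spaces equal to $\CC$ and all maps equal to the identity.

If $w<0$, then $Z=I_0^r\oplus(\bigoplus I_k)^{-w}$, where $I_k$ is the simple representation at the $k$-th leaf. All these summands are injective, so $Z$ is rigid.

If $0\le lw\le r$, the annihilators of the leaves are independent. Hence $Z=I_0^{r-lw}\oplus(\bigoplus I_k)^w$, where $I_k$ is $I_0$ with its $k$-th leaf replaced by $0$. Here $\Ext(Z,I_k)^*=\ker(Z_k\to Z_0)=0$, so $Z$ is rigid.

If $lw>r$, apply the reflection functors at all the leaves and then at the centre. No summand of a generic $Z$ is killed. So these functors take $Z$ to a generic representation and preserve its decomposition, Hom and Ext \cite{BGP,Kac}. They replace each entry $\alpha_k$, $k\geq 1$, of a dimension vector with $\alpha_0-\alpha_k$, and they take $\beta$ to $(lw-r;w,\dots,w)$. We have $lw-r<r$, and the new value of $t$ is $1-t(\beta)/(lt(\beta)-1)<\theta$. We conclude by induction on $r$.
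\end{proof}

We return to homogeneous configurations and put
\[
w=n-d\geq1,\qquad\eta=(n;d,\dots,d).
\]
Then $t(\eta)=w/n$ and $e+3=\eu{\eta+2\eps}\eta=q(\eta)+2n$.

\begin{cor}\label{easy}
If $t(\eta)<\theta$, the generic configuration is feasible.
\end{cor}

\begin{proof}
By Lemma \ref{pencil}, applied to $\eta-\eps$, a generic representation of dimension $\eta$ has the form $E_n(D)$. It is rigid by Lemma \ref{rigid}. So $\bigoplus\End(\CC^{D_k})$ surjects onto $\Hom(K_{n'+2},\Lambda/K_{n'+2})$, and \eqref{coker} is surjective. (If $n'<0$, use Corollary \ref{gale}.)
\end{proof}

In the next two subsections we assume
\begin{equation}\label{standing}
l\ge5,\qquad e\ge0,\qquad\theta<t(\eta)\le1/2 .
\end{equation}
In particular $q(\eta)<0$, that is, $e+3<2n$.

\subsection{A common divisor}
The general argument of this subsection misses one feasible case, which we treat first.

\begin{lem}\label{planes}
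Five generic planes in $\PP^6$ are feasible.
\end{lem}

\begin{proof}
A polynomial $F$ as in Proposition \ref{criterion} has bidegree at most $(5,6)$ and has $15$ zeros on the diagonal. So $F=(x-y)G$. Write $G=G_0+yG_1$, where
\[
(y-x)G_0=yG(y,x)-xG(x,y),\qquad(y-x)G_1=G(x,y)-G(y,x).
\]
The right-hand sides lie in $\bigwedge^2R_5$ and vanish on every $D_k\times D_k$. Hence it suffices to find divisors for which $\bigwedge^2R_5\to\bigoplus\bigwedge^2H^0(\mathcal O_{D_k}(5))$ is injective. This is an open condition.

Take $D_1=3\cdot0$ and $D_2=3\cdot\infty$. Let $D_3$ be given by $f=x^3-cx^2-bx-a$, and let $D_4,D_5$ be its images under the cube roots of unity. The first two divisors leave the span of the $x^j\wedge x^{j'}$ with $j\le2<j'$. The kernel is invariant under the cube roots of unity, so we may fix $j+j'$ modulo $3$. For the residues $0,1,2$, the resulting maps to $\bigwedge^2(\CC[x]/(f))$ have determinants, up to sign,
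\[
ac^2(b^2-ac),\qquad ab^2(b+c^2),\qquad a(b^3+ac^3).
\]
These are non-zero for generic $a,b,c$.
\end{proof}

\begin{thm}\label{gcd}
Assume \eqref{standing} and $g=\gcd(n,d)>1$. Then the generic configuration is feasible, unless $(n,d,l)=(4,2,5)$.
\end{thm}

\begin{proof}
Put $\beta=\eta/g$, $\rho=n/g\ge2$ and $c=-q(\beta)>0$. Then
\[
b:=2\rho-gc=(e+3)/g\ge1,\qquad g(\rho-c)=(g-2)\rho+b .
\]
So $\rho-c\ge2$, unless $(g,\rho,b)=(3,2,1)$ or $(g,b)=(2,2)$. The first case is Lemma \ref{planes}. In the second case, the positive integers $a=d/2$ and $a'=w/2$ satisfy
\[
a^2+a'^2+a+a'-1=(l-2)aa'.
\]
From a solution with $a>a'$ we get another by replacing $a$ with the second root $(a'^2+a'-1)/a$, which is a positive integer smaller than $a'$. By infinite descent $a=a'$. Then $a$ divides $1$, and $(n,d,l)=(4,2,5)$.

We may therefore assume $\rho-c\ge2$. Take generic $(X_j,v_j)$ of dimension $\beta+\eps$, for $1\le j\le g$, and put $Y_j=X_j/\langle v_j\rangle$. The $(X_j,v_j)$ are secant by Lemma \ref{pencil}. Define $X$ as in Lemma \ref{degen} (B). By symmetry it suffices to prove $\Ext(X,Y_1)=0$. Since $\eu X{Y_1}=b$, we must show that $\dim\Hom(X,Y_1)\le b$.

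A homomorphism $X\to Y_1$ is a family of maps $\varphi_j:X_j\to Y_1$ such that
\[
\varphi_j(v_j)=y(z_j),\qquad 1\le j\le g,
\]
for some affine linear function $y$ from $\CC$ to the centre of $Y_1$. Fix $(X_1,v_1)$. Then $\dim\Hom(X_1,Y_1)=\rho-c$ by Lemma \ref{pencil}, and $\End(Y_1)=\CC$ by Lemma \ref{slopes}. Let $X_2,\dots,X_g$ vary in $\mathcal B=\Rep(\beta+\eps)^{g-1}$, keeping the $v_j$ fixed. Stratify the total space of homomorphisms by the dimension vectors of the images $J_j=\varphi_j(X_j)$, $j\ge2$. It is enough to show that each stratum has dimension $\dim\mathcal B+\nu$ with $\nu\le b$.

Write $r(J_j)=(1-x_j)\rho$, and order the indices so that $x_2\ge\dots\ge x_g$. We choose first the $J_j$, then $(\varphi_1,y)$, and finally the $(X_j,\varphi_j)$. By Lemma \ref{counts} a), b) and by \eqref{qbound}, the first and last choices contribute to $\nu$, for each $j\ge2$, at most
\[
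\eu{J_j}{Y_1/J_j}+\eu\beta{J_j}=q(\beta)-q(Y_1/J_j)\le-c+cx_j^2 .
\]

\emph{Case $g=2$, or $x_3\le1/2$.} The pair $(\varphi_1,y)$ is determined by $\varphi_1$ and by $y(z_2)$, which lies in the centre of $J_2$. Hence
\[
\nu\le(\rho-c)+(1-x_2)\rho-(g-1)c+c\sum x_j^2=b-\rho x_2+c\sum x_j^2 .
\]
Here $\sum x_j^2\le x_2+(g-2)x_2/2=gx_2/2$. Since $gc/2<\rho$, we get $\nu\le b$.

\emph{Case $g\ge3$ and $x_3>1/2$.} The function $y$ is determined by $y(z_2)$ and $y(z_3)$. It determines $\varphi_1$ up to an element of $\End(Y_1)=\CC$. Hence
\begin{align*}
\nu&\le1+(2-x_2-x_3)\rho-(g-1)c+c\sum x_j^2\\
&<b+1+c\Bigl(1+x_2^2+(g-2)x_3^2-\frac g2(x_2+x_3)\Bigr).
\end{align*}
The bracket is a convex function on the triangle $1/2\le x_3\le x_2\le1$. Its values at the vertices are $0$, $(3-g)/2$ and $(3-g)/4$. So it is non-positive, and the integer $\nu$ is at most $b$.
\end{proof}

\subsection{Three summands}
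Assume, besides \eqref{standing}, that $t(\eta-\eps)<\theta$. Let $Z$ be the rigid representation of dimension $\eta-\eps$. Define the \emph{weight} of an indecomposable summand $I$ of $Z$ by $\wt(I)=-\eu I\eta$. Since $t(I)\le\theta<t(\eta)$, the weights are positive by \eqref{euler}. Counted with multiplicity, they add up to $n-q(\eta)=3(n-1)-e$.

\begin{prop}\label{packing}
If the summands of $Z$ can be divided into three non-empty parts, each of weight at most $n-1$, then the generic configuration is feasible. Such a division exists if $Z$ has at least three summands and $e\ge2H-2$, where $H$ is the largest weight.
\end{prop}

\begin{proof}
Let $Z=Y_1\oplus Y_2\oplus Y_3$ be the division. The summands $I_1,\dots,I_l$ of Lemma \ref{rigid} all have the same weight. So we may list them in the cyclic order $I_1,\dots,I_l,I_1,\dots$ and give an interval of the list to each part. Then each $\beta_j=\dim Y_j$ is balanced, and $0\le t(\beta_j)\le\theta$.

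Consider triples of extensions $0\to\CC v_j\to X_j\to Y_j\to0$, where $\CC v_j$ has dimension $\eps$. They are parametrized by a vector space. Since $Y_j$ is rigid, Lemma \ref{pencil} shows that a generic triple consists of secant representations. In Lemma \ref{degen} (A), the representation $Y$ is obtained from $X_1\oplus X_2\oplus X_3$ by identifying the three lines $\CC v_j$. So it suffices to find, for each $j$ separately, a triple with $\Ext(X_j,Y)=0$.

Put $\alpha=\beta_j+\eps$. Then $\eu\alpha\eta=n-\wt(Y_j)>0$, which forces $t(\alpha)>\theta$; also $r(\alpha)<n$. Consider the affine space of representations $B$ of dimension $\eta$ which preserve a fixed flag $\CC v\subset A\subset B$ of dimensions $\eps,\alpha,\eta$. The conditions
\[
\Ext(A,B)=0,\qquad A/\CC v\simeq Y_j,\qquad B/A\simeq Z/Y_j
\]
are open. The first holds somewhere by Lemma \ref{maxrank}, and the other two hold for $\CC v\oplus Z$. So all three hold for some $B$. Since $\Ext(Z/Y_j,Y_j)=0$, we have $B/\CC v\simeq Y_1\oplus Y_2\oplus Y_3$, with $A/\CC v$ corresponding to $Y_j$. The preimages in $B$ of the three summands form a triple with $Y\simeq B$ and $X_j=A$, as required.

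For the last claim, place the summands one at a time in a part of least weight. The final weights differ by at most $H$. So each is at most $(3(n-1)-e+2H)/3<n$.
\end{proof}

\section{Applications}\label{apps}

\subsection{Homogeneous configurations}

\begin{proof}[Proof of Theorem \ref{main}]
Removing a space preserves feasibility, and $e\ge0$ always holds for $l=4$. So we may assume $l\ge4$. By Corollary \ref{gale} we may assume $n=m>d$. Then $ld\ge2n+2$, and $e\ge0$ gives $w<(n+1)/2$; thus $t(\eta)\le1/2$. If $l=4$, then $n\le2d-1$, so $t(\eta)<1/2=\theta$. By Corollary \ref{easy} we may therefore assume \eqref{standing}.

i) This is Theorem \ref{gcd}.

ii) Here $w\le l-4$, and by Lemma \ref{codimtwo} we may assume $w\ge2$. Put $h=lw-n$ and $j=h-w-2$. Then
\begin{equation}\label{jformula}
e+3=w(w+2)-jd,\qquad d+j=(l-2)w-2 .
\end{equation}
Since $q(\eta)=nw-hd<0$, we have $j\ge-1$. Moreover $d+j\ge w(w+2)-2$ and $d\geq2$. If $j\ge2$, then $jd\ge d+j$ gives $e<0$. If $j=1$, then $e=0$ and $w=l-4$.

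In all the remaining cases $h\le l-1$, that is, $l(w-1)\le n-1$. By the proof of Lemma \ref{rigid}, $Z$ has $n-1\ge3$ summands. Of these, $l-1-h$ have weight $h$ and $l(w-1)$ have weight $h-w$.

If $j=-1$, or if $j=0$ and $w\ge3$, then $e\ge2h-2$ and Proposition \ref{packing} applies. If $j=0$ and $w=2$, then $n$ and $d$ are even and i) applies. If $j=1$, there are $l(l-5)$ summands, all of weight $3$. When $3$ divides $l(l-5)$, we divide them into three equal parts and use Proposition \ref{packing}. Otherwise $l\equiv1\pmod3$, so $3$ divides $w$ and $n$, and i) applies.

iii) Since $e<2n$, by enlarging $C$ we may assume that $n$ exceeds any given absolute constant. All implied constants below are absolute. Write $t=t(\eta)$. Then
\begin{equation}\label{close}
l(t-\theta)(1-\theta-t)=-q(\eta)/n^2<2/n .
\end{equation}

\emph{Case $l\ge6$.} Here $\theta<0.212$, so \eqref{close} gives $t-\theta<7/(ln)$. For large $n$, a second use of \eqref{close} gives $t-\theta<0.6/n$. Put $\Delta=\theta-t(\eta-\eps)$. Since $t-t(\eta-\eps)=(1-t)/(n-1)$, we get
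\[
1/(6n)\le\Delta\le2/n .
\]
In particular $Z$ is defined. Let $I$ be an indecomposable summand, and put $r=r(I)$ and $\delta=\theta-t(I)$. As $Z$ is rigid, $\eu IZ\ge0$ and $\eu ZI\ge0$. By \eqref{euler} these inequalities read
\[
\theta\delta\le(1-t(I))\Delta,\qquad\theta\Delta\le(1-t(Z))\delta .
\]
Hence $\Delta/l\le\delta\le l\Delta$. Also $1=q(I)\ge r^2l\delta(1-\theta-t(I))\ge r^2l\delta/2$. Therefore
\begin{align*}
\wt(I)&=rnl\bigl((1-t(I))(t-\theta)+\theta\delta\bigr)\le r(7+2n\delta)\\
&\le7\sqrt{2/\Delta}+2n\sqrt{2\Delta}=O(\sqrt n).
\end{align*}
The total weight exceeds $n$, so there are at least three summands. Proposition \ref{packing} applies if $C$ is large.

\emph{Case $l=5$.} For a homogeneous vector $\alpha$ put $\xi(\alpha)=(1-\theta)\alpha_0-\alpha_1$. For homogeneous $\alpha$ and $\beta$,
\[
\eu\alpha\beta=5\bigl(\theta\,\xi(\alpha)\beta_0-(1-\theta)\alpha_0\,\xi(\beta)+\xi(\alpha)\xi(\beta)\bigr).
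\]
By \eqref{close}, $0<\xi(\eta)=O(1)$.

The quadratic irrational $1-\theta$ has bounded partial quotients. So two consecutive convergents give a basis of the lattice of homogeneous vectors whose members have $r=O(\sqrt n)$ and $\xi=O(1/\sqrt n)$. Let $\gamma$ be the sum of a subset of this basis such that $\gamma\equiv\eta\pmod2$. Put $\beta_1=(\eta+\gamma)/2$ and $\beta_2=(\eta-\gamma)/2$. For large $n$ we have $0\le t(\beta_j)\le1/2$ and $\xi(\beta_j+\eps)>0$; the latter means $t(\beta_j+\eps)>\theta$. If $C$ is large, then for all $j,j'$
\[
4\eu{\beta_j+\eps}{\beta_{j'}}=e+3+O(\sqrt n)\ge8 .
\]

Take generic $(X_j,v_j)$ of dimension $\beta_j+\eps$ and put $Y_j=X_j/\langle v_j\rangle$. By Lemma \ref{pencil}, they are secant and $\Ext(X_j,Y_j)=0$. By Lemma \ref{maxrank}, $\Ext(X_1,Y_2)=\Ext(X_2,Y_1)=0$. We conclude by Lemma \ref{degen} (B) with $g=2$.
\end{proof}

\subsection{Almost all projective spaces}
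We use the following estimate \cite[Lemma 3.5]{VW}. For non-zero integers $a,b,c$ and any $\sigma>0$, the equation $ax^2+by^2=c$ has $O_\sigma((|abc|P)^\sigma)$ integer solutions with $|x|,|y|\le P$.

\begin{proof}[Proof of Corollary \ref{density}]
A triple $(m,d,l)$ comes from at most two values of $n$. So it suffices to count the triples with $n=m\le N$ and $e\geq0$ whose feasibility we have not proved. Apart from five lines in $\PP^4$, they satisfy \eqref{standing}, $w\ge l-3$ and $e<C\sqrt n$. There are finitely many for each $n$, so we may assume that $n$ is large.

Suppose first that $l\le N^{1/4}$. There are $O(N^{3/4})$ pairs $(l,e)$. For each of them,
\[
l(l-4)(n-2w)^2-\bigl((l-4)n-4\bigr)^2=4(l-4)(e+3)-16 .
\]
By the estimate above, this equation has at most $N^{o(1)}$ solutions $(n,w)$. If the right-hand side vanishes there is at most one, since $l(l-4)$ is not a square.

Suppose now that $l>N^{1/4}$, and define $j$ as in \eqref{jformula}. Note that $n<lw\le2(n+2)$. If $j\le0$, then $e+3\ge w^2\ge2lw/5>2n/5$, which is impossible for large $n$. So $j\geq1$, and $jd<w(w+2)$ gives $j=O(N/l^2)$.

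It also gives $j<w+2$. Hence $d\ge(l-5)w$, and so $(l-2)j\le3w/2$ for large $N$. Fix $l$ and $j$. By \eqref{jformula},
\[
e+3=w^2-\bigl((l-2)j-2\bigr)w+j(j+2).
\]
If $w<w'$ both occur, the corresponding values of $e$ differ by at least $(w'-w)w'/2$. Both values lie between $0$ and $C\sqrt{lw'}=O(w')$. So only $O(1)$ values of $w$ occur. The number of triples is therefore $O(\sum_{l>N^{1/4}}N/l^2)=O(N^{3/4})$.
\end{proof}

\subsection{Lines and other examples}
We can now complete \cite[Propositions 5.1 and 5.2]{CC2}.

\begin{cor}
Suppose that $i=1$ or that $n>i^2+5i+1$. Then $l$ generic $i$-dimensional spaces in $\PP^n$ are feasible if and only if $e\ge0$ and $(n,i,l)\ne(4,1,5)$. In particular, five generic lines in $\PP^5$ and six generic lines in $\PP^7$ are feasible.
\end{cor}

\begin{proof}
Necessity is proved in \cite{CC2}. Assume $e\ge0$. If $n>i^2+5i+1$, then $ld\le(n+3)(n-1)/(n-d)<n+3+d$. So $m\le d$, and Corollary \ref{gale} applies. If $d=2$ and $m>d$, the inequality $t(\eta)\le1/2$ in the proof of Theorem \ref{main} gives $m\le4$. Part ii) of the theorem covers $m=3$, and part i) covers $m=4$.
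\end{proof}

\begin{ex}
For every $l\ge6$, part ii) shows that $l$ generic spaces of codimension $l-3$ in $\PP^{l^2-5l+1}$ are feasible. Part i) shows the same for five generic $\PP^{35}$'s in $\PP^{51}$. In all these cases $e=0$, so the number of curves is finite and positive.
\end{ex}

\begin{rem}\label{open}
The homogeneous cases not decided by Theorem \ref{main} have
\[
l\ge5,\qquad\gcd(m,d)=1,\qquad m>d+l-4,\qquad0\le e<C\sqrt m .
\]
Proposition \ref{packing} settles some of them, but not all. For seven $\PP^{54}$'s in $\PP^{67}$ we have $e=0$, and $Z$ has eleven summands of weight $18$. These cannot be divided into three parts of weight $66$. We expect all the remaining cases to be feasible. For spaces of different dimensions the parameter count fails in every $\PP^n$ with $n\geq3$ \cite{CC1}, and we do not attempt a classification.
\end{rem}

\end{document}
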